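# A short proof of the classification of surjective isometries of noncommutative weak $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Luo recently classified the surjective linear isometries of noncommutative weak $L^p$, $0<p\le1$, over a $\sigma$-finite non-atomic von Neumann algebra with infinite trace. We give a short proof of their theorem. Three elementary facts replace most of the original argument: a sphere in Hilbert space contains no segment, the algebra is the dual of its $L^1$ space, and two reflections of a line compose to a translation. The proof extends to all $0<p<\infty$ and does not use $\sigma$-finiteness.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. For a $\tau$-measurable operator $x$, put
$$d_x(\lambda)=\tau\big(1_{(\lambda,\infty)}(|x|)\big),\qquad \mu_s(x)=\inf\{\lambda\ge0:d_x(\lambda)\le s\}.$$
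The space $X=L^{p,\infty}(\mathcal M,\tau)$ consists of those $x$ for which the natural quasi-norm
$$Q(x)=\sup_{s>0}s^{1/p}\mu_s(x)=\sup_{\lambda>0}\lambda\,d_x(\lambda)^{1/p}$$
is finite. An *isometry* is a complex-linear map preserving $Q$.

**Theorem.** *Let $0<p<\infty$, let $\mathcal M$ be non-atomic, and let $\tau(1)=\infty$. A complex-linear map $T:X\to X$ is a surjective isometry if and only if*
$$Tx=a\,u\,\widetilde J(x)\qquad(x\in X),$$
*where $a>0$, $u\in\mathcal M$ is unitary, and $J$ is a normal Jordan $\ast$-automorphism of $\mathcal M$ with $\tau\circ J=a^{-p}\tau$. Here $\widetilde J$ is the extension of $J$ to the $\tau$-measurable operators. The triple $(a,u,J)$ is unique.*

### Previous results

Fang, Gao, Huang and Sukochev [FGHS, §1.5] obtained this representation for $1<p<\infty$ and $\sigma$-finite $\mathcal M$. They used Banach envelopes and the classification of isometries of symmetric Banach spaces, and they left the range $0<p\le1$ open.

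Wang and Luo [WL, Theorem 1] settled that range, again for $\sigma$-finite $\mathcal M$. Their proof, the only one we know, runs through seventeen lemmas and propositions and a gluing construction. They also treat finite traces by a separate argument, which we do not revisit.

### What is new

Our contribution is a simpler proof of [WL, Theorem 1]. It uses no result of [WL] or [FGHS] and, apart from basic noncommutative integration and projection theory, only Kadison's theorems of 1951.

Call an operator *flat* if it is a positive multiple of a nonzero partial isometry whose support has finite trace. We keep the opening idea of Wang and Luo, which is to detect flat operators through $\sup_{Q(z)\le r}Q(x+z)$. Lemmas 2 and 3 below are a condensed form of that idea, and the test operator in Lemma 2 is theirs. This test does not by itself show that $T$ preserves flat operators, because the supremum defining $Q(Tx)$ might be approached only at $0$ or $\infty$. We replace the three long stages that follow it.

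| Task | In [WL] | Here |
|---|---|---|
| Show that $T$ preserves flat operators | Lemmas 9–11: a lacunary splitting, fourth moments, and Fourier coefficients of a cubic identity | Otherwise a sphere of $L^2$ contains a segment (Proposition 4) |
| Construct $a,u,J$ | Lemmas 12–16 and the gluing: fourth moments, strong limits, Jordan maps on corners, and two extensions | The parallelogram law and the adjoint of an $L^1$ isometry (Proposition 5) |
| Pass to all of $X$ | Lemmas 17–18: asymptotic estimates for sequences converging in measure | Two reflections (Proposition 6) |

Sections 2–5 prove the theorem for every $p\ne2$, and so contain all of [WL, Theorem 1]. The short Section 6 is needed only for $p=2$.

Some ingredients have precedents. Averaging $L^2$ norms appears in [WL, Lemma 12], and [FGHS] extend isometries to the Hilbert–Schmidt class in the atomic case. Dualizing an $L^1$ isometry in order to apply Kadison's theorem is classical; see [R]. Point reflections are familiar from proofs of the Mazur–Ulam theorem.

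## 2. Standard facts, sufficiency and uniqueness

We assume the hypotheses of the theorem throughout. Write $\|x\|$ for the operator norm and $\|x\|_j=\tau(|x|^j)^{1/j}$ for $j=1,2$.

The function $d_x:[0,\infty)\to[0,\infty]$ is nonincreasing and right-continuous. For $\alpha,\beta\ge0$ and a contraction $b\in\mathcal M$,
$$d_{x+y}(\alpha+\beta)\le d_x(\alpha)+d_y(\beta),\qquad d_{xb}\le d_x=d_{x^*};\tag{1}$$
see [FK, §2]. Thus multiplication by a contraction does not increase $Q$, and multiplication by a unitary preserves it.

The *rank* of $x$ is $\rho(x)=d_x(0)$, the trace of its support. The ideal
$$\mathcal F=\{x\in\mathcal M:\rho(x)<\infty\}\subset X$$
is dense in $L^1=L^1(\mathcal M,\tau)$ and $\sigma$-weakly dense in $\mathcal M=(L^1)^*$. A contraction $x\in\mathcal F$ with polar decomposition $v|x|$ is the midpoint of two partial isometries of rank $\rho(x)$:
$$x=\tfrac12(v_++v_-),\qquad v_\pm=v\big(|x|\pm i(1-|x|^2)^{1/2}\big).\tag{2}$$

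We use three textbook facts about projections.

- Projections at distance less than $1$ are equivalent, so they have equal trace.
- A partial isometry of finite rank extends to a unitary in $\mathcal M$.
- Since $\mathcal M$ is non-atomic, a projection $f$ has subprojections of every trace in $[0,\tau(f)]$.

We also use **Kadison's theorems** [K, Theorems 7 and 10]. Every linear bijection of $\mathcal M$ preserving the operator norm has the form $uJ$, with $u$ unitary and $J$ a Jordan $\ast$-automorphism. Every such $J$ is the direct sum of a $\ast$-isomorphism and a $\ast$-anti-isomorphism.

**Sufficiency.** Let $J$ be normal with $\tau\circ J=a^{-p}\tau$. Its two summands are homeomorphisms for the measure topology. They therefore extend to the completions, which are the algebras of measurable operators [N], and this defines the bijection $\widetilde J$. The extensions respect spectral projections, so $d_{x^*}=d_x$ gives $d_{\widetilde Jx}=a^{-p}d_x$. Hence $au\widetilde J$ is a surjective isometry of $X$.

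**Uniqueness.** If $T=au\widetilde J$, then $a=\|Te\|$ for any nonzero projection $e\in\mathcal F$. The $\sigma$-weakly continuous map $uJ$ is determined by its restriction $a^{-1}T|_{\mathcal F}$. Its value at $1$ is $u$, so $u$ and $J$ are determined too.

It remains to prove necessity. Fix a surjective isometry $T$ of $X$.

## 3. Isometries preserve flat operators

A flat operator $x$ satisfies
$$Q(x)^p=\|x\|^p\rho(x),\qquad \|x\|_2^2=\|x\|^2\rho(x).\tag{3}$$

**Lemma 1.** *Let $(x_t)$ be a path of flat operators, continuous in the operator norm, along which $Q$ is constant. Then $\|x_t\|$ and $\|x_t\|_2$ are constant.*

*Proof.* The projections $x_t^*x_t/\|x_t\|^2$ vary continuously, so their trace $\rho(x_t)$ is constant. Apply (3). ∎

Put $c=1-2^{-1/p}$ and
$$K=\{x\in X:\ Q(x+z)^p\le2\ \text{ whenever } Q(z)\le1\}.$$
The definition of $K$ involves only addition and $Q$, so $T(K)=K$.

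**Lemma 2.** *An element $x\in X$ lies in $K$ if and only if for every $\lambda>0$ there is $\alpha\in[0,\lambda)$ with*
$$d_x(\alpha)+(\lambda-\alpha)^{-p}\le2\lambda^{-p}.\tag{4}$$
*In particular, if $x\in K$ and $d_y\le d_x$, then $y\in K$.*

*Proof.* If $Q(z)\le1$, then by (1) the left side of (4) is an upper bound for $d_{x+z}(\lambda)$. This proves sufficiency.

Conversely, suppose that for some $\lambda$ no $\alpha$ satisfies (4). The left side of (4) is lower semicontinuous in $\alpha$, is finite for $\alpha>0$, and tends to $\infty$ as $\alpha\uparrow\lambda$. It therefore has a finite minimum $t>2\lambda^{-p}$ on $[0,\lambda)$.

Let $\beta=\mu_t(x)$. Then $d_x(\beta)\le t\le\tau(1_{[\beta,\infty)}(|x|))$, where for $\beta=0$ we use $\tau(1)=\infty$. By non-atomicity there is a projection $e$ with
$$1_{(\beta,\infty)}(|x|)\le e\le1_{[\beta,\infty)}(|x|),\qquad\tau(e)=t.$$
It commutes with $|x|$ and is comparable with every projection $1_{(\alpha,\infty)}(|x|)$.

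Write $x=v|x|$ with $v$ a partial isometry and $v^*v\ge e$. If $\beta>0$, the polar decomposition does this. If $\beta=0$, then $\rho(x)\le t$, and we extend the polar part to a unitary. Set
$$z=v(\lambda-|x|)_+e.$$
Then $\|z\|\le\lambda$, and for $0<\alpha<\lambda$ the definition of $t$ gives
$$d_z(\lambda-\alpha)=\tau\big(e\,1_{[0,\alpha)}(|x|)\big)\le\big(t-d_x(\alpha)\big)_+\le(\lambda-\alpha)^{-p}.$$
So $Q(z)\le1$. But $|(x+z)e|=\max(|x|,\lambda)\,e$, whence $Q(x+z)^p\ge\lambda^pt>2$. Thus $x\notin K$. ∎

**Lemma 3.** *Let $Q(x)=c$. Then $x$ is flat if and only if $x\in K$ and $Q(x-b)<c$ for some $b\in\mathcal F$.*

*Proof.* If $x$ is flat and $h=\|x\|$, then $d_x=(c/h)^p1_{[0,h)}$. So (4) holds with $\alpha=c\lambda$ when $c\lambda\ge h$, and with $\alpha=0$ otherwise. Thus $x\in K$, and we may take $b=x$.

Conversely, suppose that $x\in K$ and $Q(x-b)<c$ with $b\in\mathcal F$. By (1),
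$$d_x(\alpha)\le d_{x-b}(\alpha)+\rho(b),\qquad d_x(\alpha+\|b\|)\le d_{x-b}(\alpha).$$
Hence the upper limits of $\alpha^pd_x(\alpha)$ at $0$ and at $\infty$ are at most $Q(x-b)^p<c^p$. A sequence along which $\alpha^pd_x(\alpha)$ tends to its supremum $c^p$ therefore has a limit point $h\in(0,\infty)$. Put $\ell=h/c$. By monotonicity,
$$d_x\ge\ell^{-p}\quad\text{on }[0,h).\tag{5}$$

For each $\lambda>0$ choose $\alpha_\lambda$ satisfying (4). That inequality forces $\alpha_\lambda\le c\lambda$ and $d_x(\alpha_\lambda)\le\lambda^{-p}$. We let $\lambda$ approach $\ell$ from each side.

- Let $\lambda\uparrow\ell$. Then $\alpha_\lambda<h$, so (4) and (5) give $(\lambda-\alpha_\lambda)^{-p}\le2\lambda^{-p}-\ell^{-p}\to\ell^{-p}$. Thus $\alpha_\lambda\to0$, and right-continuity gives $d_x(0)\le\ell^{-p}$.
- Let $\lambda\downarrow\ell$. Then $d_x(\alpha_\lambda)<\ell^{-p}$, so (5) gives $h\le\alpha_\lambda\le c\lambda\to h$. Right-continuity and (4) give $d_x(h)\le2\ell^{-p}-(\ell-h)^{-p}=0$.

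Therefore $d_x=\ell^{-p}1_{[0,h)}$. Since $\tau$ is faithful, $|x|/h$ is a projection of trace $\ell^{-p}$, and $x$ is flat. ∎

**Proposition 4.** *Both $T$ and $T^{-1}$ map flat operators to flat operators. Consequently $T(\mathcal F)=\mathcal F$.*

*Proof.* Suppose that $y$ is flat and $x=Ty$ is not. Scale so that $Q(y)=c$. Then $y\in K$, so $x\in K$, and Lemma 3 shows that
$$Q(x-b)\ge c\qquad\text{for all }b\in\mathcal F.\tag{6}$$
Choose $n$ with $q=1_{[1/n,n]}(|x|)\ne0$, so that $0\ne xq\in\mathcal F$. For $0\le t\le\frac12$ put
$$x_t=x(1-tq),\qquad y_t=T^{-1}x_t=y-t\,T^{-1}(xq).$$
Since $d_{x_t}\le d_x$, Lemma 2 and (6) give $x_t\in K$ and $Q(x_t)=c$. Hence $y_t\in K$ and $Q(y_t)=c$. Moreover $y\in\mathcal F$ and $Q(y_t-y)=tQ(xq)<c$. By Lemma 3, every $y_t$ is flat.

So $(y_t)$ is a nondegenerate line segment in $\mathcal F$, and $\|y_t\|_2$ is constant along it by Lemma 1. This is impossible in a Hilbert space.

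The same argument applies to $T^{-1}$. The last assertion follows because flat operators span $\mathcal F$, by (2). ∎

## 4. The form of $T$ on $\mathcal F$

**Proposition 5.** *There are $a,u,J$ as in the theorem with $T=auJ$ on $\mathcal F$.*

*Proof.* Partial isometries $v,w$ are called *orthogonal* if $v^*w=vw^*=0$.

**The scalar.** For a nonzero partial isometry $v\in\mathcal F$, put $a(v)=\|Tv\|$. Proposition 4 and (3) give
$$\rho(Tv)=a(v)^{-p}\rho(v),\qquad\|Tv\|_2^2=a(v)^{2-p}\rho(v).\tag{7}$$
Let $v,w\in\mathcal F$ be nonzero orthogonal partial isometries. Each $v+e^{i\theta}w$ is a partial isometry of rank $\rho(v)+\rho(w)$. Lemma 1, applied to the path $Tv+e^{i\theta}Tw$, gives $a(v-w)=a(v+w)$.

The triangle inequality now gives $a(v),a(w)\le a(v+w)$, while the parallelogram law in $L^2$ gives
$$a(v+w)^{2-p}\big(\rho(v)+\rho(w)\big)=a(v)^{2-p}\rho(v)+a(w)^{2-p}\rho(w).$$
For $p\ne2$ these force
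$$a(v)=a(w).\tag{8}$$
(For $p=2$, see Section 6.) Since $\tau(1)=\infty$, any two partial isometries in $\mathcal F$ are orthogonal to a common nonzero projection in $\mathcal F$. So $a(v)$ is a constant $a>0$.

**The $L^1$ and $L^2$ norms.** Put $S=a^{-1}T|_{\mathcal F}$ and $\kappa=a^{-p}$. Then $S$ maps partial isometries to partial isometries, and by (7) it multiplies their ranks by $\kappa$. It also preserves their orthogonality. Indeed, for orthogonal $v,w$,
$$|Sv|^2+|Sw|^2=\tfrac12\big(|S(v+w)|^2+|S(v-w)|^2\big)\le1,$$
so the initial projections of $Sv$ and $Sw$ are orthogonal. The same computation with adjoints treats the final projections. Hence
$$\|Sx\|_j^j=\kappa\|x\|_j^j\qquad(j=1,2)\tag{9}$$
whenever $x$ is a linear combination of mutually orthogonal partial isometries in $\mathcal F$.

For an arbitrary $x=v|x|\in\mathcal F$, the operator $x_n=v\lfloor n|x|\rfloor/n$ is such a combination, and $n(x-x_n)$ is a contraction of rank at most $\rho(x)$. So $\|x-x_n\|_j\to0$, and by (2),
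$$\|S(x-x_n)\|_j\le(\kappa\rho(x))^{1/j}/n\to0.$$
Thus (9) holds on all of $\mathcal F$.

**Duality.** By (9) with $j=1$, and since $S(\mathcal F)=\mathcal F$, the map $\kappa^{-1}S$ extends to a surjective linear isometry $U$ of the Banach space $L^1$. Write $\langle x,y\rangle=\tau(xy^*)$, and let $\Phi:\mathcal M\to\mathcal M$ be the adjoint of $U^{-1}$ for this pairing:
$$\langle\Phi x,Uy\rangle=\langle x,y\rangle\qquad(x\in\mathcal M,\ y\in L^1).$$
Then $\Phi$ is a $\sigma$-weakly continuous linear bijection preserving the operator norm. By Kadison's theorem $\Phi=uJ$, and $J=u^*\Phi$ is normal.

Polarizing (9) with $j=2$ gives $\langle Sx,Uy\rangle=\langle x,y\rangle$ for $x,y\in\mathcal F$. Since $U(\mathcal F)$ is dense in $L^1$, it follows that $S=\Phi=uJ$ on $\mathcal F$.

Finally, $\tau(Je)=\rho(Se)=\kappa\tau(e)$ for every projection $e\in\mathcal F$. Normality and semifiniteness extend this to all projections. Spectral approximation from below then gives $\tau\circ J=\kappa\tau$ on $\mathcal M_+$. ∎

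## 5. From $\mathcal F$ to $X$

The ideal $\mathcal F$ is not dense in $X$, so one more step is needed.

**Proposition 6.** *An isometry $W:X\to X$ that fixes $\mathcal F$ pointwise is the identity.*

*Proof.* Let $x\in X$ and $y=Wx$. Put $f_n=1_{[0,n]}(|x|)\wedge1_{[0,n]}(|y|)$, and let $e\le f_n$ be a projection of finite trace. Then $xe$ and $m=(x-y)e$ lie in $\mathcal F$, so $W$ fixes them. Applying $W$ to $x-xe+tm$ gives
$$\varphi(t):=Q\big(x(1-e)+tm\big)=Q\big(y(1-e)+(t-1)m\big)\qquad(t\in\mathbb R).$$
Right multiplication by the unitary $1-2e$ fixes $x(1-e)$ and $y(1-e)$, and changes the sign of $m$. So $\varphi$ is symmetric about both $0$ and $1$, and hence has period $2$. Right multiplication by $e$ gives $\varphi(t)\ge|t|\,Q(m)$. Therefore $m=0$.

By semifiniteness, the bounded operator $(x-y)f_n$ vanishes. Hence
$$\rho(x-y)\le\tau(1-f_n)\le d_x(n)+d_y(n)\to0,$$
and $x=y$. ∎

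**Proof of the theorem.** Take $a,u,J$ from Proposition 5. By Section 2, $V=au\widetilde J$ is a surjective isometry of $X$. The isometry $V^{-1}T$ fixes $\mathcal F$ pointwise, so $T=V$ by Proposition 6. Sufficiency and uniqueness were proved in Section 2. ∎

## 6. The exponent $p=2$

Only (8) used $p\ne2$. The following proof of (8) works for every $p$. It adapts a computation from the proof of [WL, Lemma 11].

Put $A=Tv/a(v+w)$ and $B=Tw/a(v+w)$. These are flat; call their operator norms $\alpha$ and $\beta$. By Lemma 1, $C=A+\zeta B$ is a partial isometry whenever $|\zeta|=1$. Comparing powers of $\zeta$ in $CC^*C=C$ gives $AB^*A=BA^*B=0$ and
$$AB^*B+BB^*A=(1-\alpha^2)A,\qquad AA^*B+BA^*A=(1-\beta^2)B.\tag{10}$$

If $\alpha^2+\beta^2=1$, these identities show that $D=A+2B$ satisfies $DD^*D=(\alpha^2+4\beta^2)D$. Then $T(v+2w)$ is flat although $v+2w$ is not, contrary to Proposition 4. So $\alpha^2+\beta^2\ne1$.

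Multiply the first identity in (10) by $B^*$ on the left, and separately on the right. Since $B^*AB^*=0$ and $B^*BB^*=\beta^2B^*$, we obtain
$$(1-\alpha^2-\beta^2)B^*A=0=(1-\alpha^2-\beta^2)AB^*.$$
Thus $B^*A=AB^*=0$, and (10) gives $\alpha=\beta=1$. This proves (8). ∎

## References

[FK] T. Fack and H. Kosaki, *Generalized $s$-numbers of $\tau$-measurable operators*, Pacific J. Math. **123** (1986), 269–300.

[FGHS] K. Fang, Y. Gao, J. Huang and F. Sukochev, *Extreme points of the unit balls and isometries of noncommutative quasi-Banach Marcinkiewicz spaces*, arXiv:2610.01043 (2026).

[K] R. V. Kadison, *Isometries of operator algebras*, Ann. of Math. (2) **54** (1951), 325–338.

[N] E. Nelson, *Notes on non-commutative integration*, J. Funct. Anal. **15** (1974), 103–116.

[R] B. Russo, *Isometries of the trace class*, Proc. Amer. Math. Soc. **23** (1969), 213.

[WL] R. Wang and J. Luo, *Surjective linear isometries of noncommutative weak $L^p$*, arXiv:2611.39237 (2026).
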